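# Sharp nucleation barriers for diagonal wells: the Tartar square and a classification of the power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-well nucleation problem of Rüland and Tribuzio. For the Tartar square we determine the minimal energy up to multiplicative constants. This identifies the constant in the exponent and a logarithmic prefactor, and it also settles the scaling of the Dirichlet and periodic problems. For an arbitrary finite set of diagonal wells in any dimension, we determine the scaling exponent. Whenever it is less than one, we prove matching upper and lower bounds. A conjecture of Rüland and Tribuzio follows as a special case.

## 1. Introduction

Let $n\ge2$ and identify diagonal matrices with vectors in $\mathbb R^n$. Let $K\subset\mathbb R^n\setminus\{0\}$ be finite and nonempty, and put $K_0=K\cup\{0\}$. The nucleation energy of [RT1] is

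$$\mathcal E_\varepsilon(V)=\inf\Big\{\int_{\mathbb R^n}|\nabla u-\chi|^2+\varepsilon|D\chi|(\mathbb R^n):\ u\in H^1(\mathbb R^n;\mathbb R^n),\ \chi\in BV(\mathbb R^n;K_0),\ |\{\chi\neq0\}|=V\Big\}.$$

By scaling, $\mathcal E_\varepsilon(V)=\varepsilon^n\mathcal E_1(V/\varepsilon^n)$. For bounded $V$, the isoperimetric inequality and a ball competitor give $\mathcal E_1(V)\asymp V^{(n-1)/n}$. Only large volumes are therefore at issue.

We also consider the cell problem on $Q_L=(0,L)^n$:

$$\mathcal C_F(L)=L^{-n}\inf\Big\{\int_{Q_L}|F+\nabla\phi-\chi|^2+|D\chi|(Q_L):\ \phi\in H^1_0(Q_L;\mathbb R^n),\ \chi\in BV(Q_L;K)\Big\}.$$

Allowing periodic $\phi$ defines $\mathcal C_F^{\rm per}(L)\le \mathcal C_F(L)$. For $L=1/\varepsilon$ these are the usual singularly perturbed minimal energies on the unit cube.

The *Tartar square* consists of

$$A_1=(-1,-3),\quad A_2=(-3,1),\quad A_3=(1,3),\quad A_4=(3,-1).$$

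Put $P_1=(-1,-1)$, $P_2=(-1,1)$, $P_3=(1,1)$, $P_4=(1,-1)$, so that $P_i=\frac12(A_i+P_{i+1})$ cyclically. The quasiconvex hull of the Tartar square is $H=[-1,1]^2\cup\bigcup_i[A_i,P_i]$.

### Best previous results

For the Tartar square, [RT1] bounds $\mathcal E_\varepsilon(V)$ above and below by multiples of $V\exp(-C\sqrt{\log(V/\varepsilon^2)})$, with two different unspecified constants $C$. For the cell problem, upper bounds go back to Winter [W] and Chipot [C], and the first ansatz-free lower bound is in [RT2]. The best bounds are those of Machill [Ma, Theorems 1.1 and 1.2]: for $F\in H\setminus K$ and every $\nu>0$,

$$c\,e^{-7.0339\sqrt{\log L}}\le \mathcal C_F^{\rm per}(L)\le\mathcal C_F(L)\le C_\nu\, e^{-(2\sqrt{\log2}-\nu)\sqrt{\log L}}.$$

Here $2\sqrt{\log 2}\approx1.665$.

For laminates of finite order, [RT1] proves $\mathcal E_\varepsilon(V)\asymp\varepsilon^{2n/N}V^{1-2/N}$ in three cases:

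- one rank-one well, with $N=4n-2$, following Knüpfer and Kohn [KK];
- two rank-one wells on opposite sides of $0$, with $N=3n-1$;
- one planar four-well set, with $N=7$.

For two three-dimensional sets, [RT1] proves only lower bounds, with $N=11$ and $N=14$. It conjectures that in every dimension some $K$ realizes $N=n^2+2n-1$. Related results cover the cubic-to-tetragonal transformation [KKO], boundary nucleation [TZ], and Dirichlet problems for particular families of wells [RT3].

### New results

**Theorem 1.** *Let $K$ be the Tartar square.*

*(a) For all $V\ge2\varepsilon^2$,*
$$\mathcal E_\varepsilon(V)\asymp V\,\sqrt{\log(V/\varepsilon^2)}\;\exp\Big(-\sqrt{2\log2\cdot\log(V/\varepsilon^2)}\Big).$$

*(b) For $F\in H\setminus K$ and all large $L$, with constants depending on $F$,*
$$\mathcal C_F^{\rm per}(L)\asymp\mathcal C_F(L)\asymp\sqrt{\log L}\;\exp\Big(-2\sqrt{\log2\cdot\log L}\Big).$$

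For compact $S\subset\mathbb R^n$, let $\mathcal B(S)$ be the union of all boxes $\prod_i[a_i,b_i]$, with $a_i\le b_i$, whose vertices all lie in $S$. This set is compact and contains $S$. Put $K^{[0]}=K$ and $K^{[j+1]}=\mathcal B(K^{[j]})$. With $\min\emptyset=\infty$, define

$$\begin{aligned}
j_0&=\min\{j: 0\in K^{[j]}\},\\
j_1&=\min\{j: K^{[j]}\text{ meets a coordinate axis}\},\\
j_2&=\min\{j: K^{[j]}\text{ meets both open halves of one coordinate axis}\}.
\end{aligned}$$

Note that $j_0,j_2\ge j_1$.

**Theorem 2.** *Let $K\subset\mathbb R^n\setminus\{0\}$ be any finite nonempty set. If $j_1<\infty$, then for all $V\ge\varepsilon^n$,*
$$\mathcal E_\varepsilon(V)\asymp\varepsilon^{2n/N}V^{1-2/N},\qquad N=\min\{\,n(j_0+2),\ n(j_2+3)-1,\ n(j_1+4)-2\,\}.$$
*The constants depend only on $K$ and $n$. If $j_1=\infty$, then $\mathcal E_1(V)=V^{1-o(1)}$ as $V\to\infty$.*

**Corollary 3.** *The values of $N$ that occur in dimension $n$ are exactly*
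$$n(j+3)-1,\qquad n(j+3),\qquad n(j+4)-2\qquad(j=0,1,2,\dots).$$
*In particular, the conjectured value $n^2+2n-1$ occurs, and in the plane every integer $N\ge5$ occurs. Both three-dimensional lower bounds of [RT1] are sharp.*

### Methods

The lower bounds compare Gaussian averages of $\chi$ at successive scales. They develop the Fourier bootstrap of [RT1, RT2]; the benefit of using $L^\infty$-bounded multipliers was observed in [Ma].

The sharp constant in Theorem 1 comes from a special function that grows by the exact factor $2$ per step, in the spirit of the Bellman function method. The prefactor comes from averaging over the choice of scales.

The upper bounds use Kohn–Müller branching [KM], iterated as in [RT3, Ma], and the lens shapes of [KK, RT1].

From now on $\varepsilon=1$. Constants may depend on $K$, $n$, $F$ and the order of a hull $K^{[j]}$, but never on volumes or length scales.

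## 2. Gaussian averaging

Fix an admissible pair $(u,\chi)$ with energy $\mathcal E$. Let $X$ be a standard Gaussian vector in $\mathbb R^n$ and put $T_r\chi(x)=\mathbb E\chi(x+rX)$. Then

$$\|T_r\chi-\chi\|_1\le Cr\mathcal E.\tag{2.1}$$

Using the unitary Fourier transform, define

$$d\mu(k)=\sum_i\Big(1-\frac{k_i^2}{|k|^2}\Big)|\hat\chi_i(k)|^2\,dk.$$

Projecting each row of $\widehat{\nabla u}-\hat\chi$ onto $k^\perp$ shows that $\mu(\mathbb R^n)\le\mathcal E$.

A *random vector* will mean a bounded measurable function $Z=Z(X)$ with values in $\mathbb R^n$. We associate with it

$$Y_i=\mathbb E[Z_i\mid X_i],\qquad m(Z)=\mathbb E|Z-Y|^2,\qquad \operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2=\operatorname{Var}Y+m(Z).$$

The components of $Y$ are independent. This gives the following principle.

**(P)** *If uniformly bounded random vectors satisfy $m(Z)\to0$, every weak limit of their laws is a product measure.*

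For $0<r<R$, put $\sigma^2=R^2-r^2$ and $Z^x=T_r\chi(x+\sigma X)$. Then $\mathbb EZ^x=T_R\chi(x)$. Also $\int\mathbb E\Psi(Z^x)\,dx=\int\Psi(T_r\chi)\,dx$ for every $\Psi\ge0$. Set

$$M=\int m(Z^x)\,dx,\qquad W=\int\operatorname{Var}Z^x\,dx=\|T_r\chi\|_2^2-\|T_R\chi\|_2^2.$$

**Lemma 4.** *The function $\omega(t)=\int e^{2t}|k|^2\exp(-e^{2t}|k|^2)\,d\mu(k)$ satisfies $\omega\le\mathcal E$ and $\int_{\mathbb R}\omega\le\mathcal E$. Moreover,*

$$M\le (R/r)^2\,\omega(\log r).\tag{2.2}$$

*If $n=2$, then*

$$\int|\operatorname{Cov}(Z^x_1,Z^x_2)|\,dx\le M+\sqrt{\mathcal EW}.\tag{2.3}$$

*Proof.* The bounds on $\omega$ follow from $\mu(\mathbb R^n)\le\mathcal E$. For $I\subset\{1,\dots,n\}$, Plancherel's theorem gives

$$\int\mathbb E\big|\mathbb E[Z^x_i\mid (X_l)_{l\in I}]\big|^2dx=\int\exp\Big(-r^2|k|^2-\sigma^2\sum_{l\notin I}k_l^2\Big)|\hat\chi_i|^2\,dk.\tag{2.4}$$

Hence

$$M=\sum_i\int e^{-r^2|k|^2}\big(1-e^{-\sigma^2(|k|^2-k_i^2)}\big)|\hat\chi_i|^2\,dk\le R^2\int|k|^2e^{-r^2|k|^2}d\mu,$$

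which is (2.2).

For $n=2$, use the orthogonal decompositions

$$Z_1-\mathbb EZ_1=f_1+f_2+f_{12},\qquad Z_2-\mathbb EZ_2=g_1+g_2+g_{12},$$

where $f_l,g_l$ are the centered conditional expectations given $X_l$. Then

$$|\operatorname{Cov}(Z_1,Z_2)|=|\mathbb E(f_1g_1+f_2g_2+f_{12}g_{12})|\le\sqrt{\operatorname{Var}Z}\,\sqrt{\mathbb E(f_2^2+g_1^2)}+m(Z).$$

For $a,b>0$ we have $(a+b)(1-e^{-b})\le ab+b\le be^a$. Thus (2.4) gives

$$\int\mathbb Ef_2^2\,dx\le\int e^{-\sigma^2k_1^2}(1-e^{-\sigma^2k_2^2})|\hat\chi_1|^2\,dk\le\int\frac{k_2^2}{|k|^2}|\hat\chi_1|^2\,dk.$$

The same argument applies to $g_1$, so $\int\mathbb E(f_2^2+g_1^2)\,dx\le\mathcal E$. Cauchy–Schwarz proves (2.3). ∎

All of this also holds on the torus $\mathbb R^n/L\mathbb Z^n$, for $u=Fx+\phi$ with $\phi$ periodic. Fourier integrals become sums, $\mu$ omits $k=0$, and the constants do not depend on $L$.

## 3. The lower bounds in Theorem 1

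In this section $K$ is the Tartar square. We write $z=(f,g)$ and $\Omega=[-3,3]^2$.

### 3.1 An inequality with constant 2

**Proposition 5.** *There is a continuous function $\Phi$ on $\Omega$, with $0\le\Phi\le C\operatorname{dist}(\cdot,K_0)$, such that every $\Omega$-valued random vector satisfies*

$$\operatorname{Var}Z\le C\big(\mathbb E\Phi(Z)+m(Z)\big),\tag{3.1}$$

$$\Phi(\mathbb EZ)\le2\,\mathbb E\Phi(Z)+C\big(m(Z)+|\operatorname{Cov}(Z_1,Z_2)|\big).\tag{3.2}$$

*Proof.* **Step 1: two auxiliary functions.** The rotation $J(f,g)=(g,-f)$ maps $A_i$ to $A_{i+1}$ and $P_i$ to $P_{i+1}$. Let

$$S=(f+1)_+(-1-g)_++(g+1)_+(f-1)_++(1-f)_+(g-1)_++(1-g)_+(-1-f)_+.$$

Such products are the classical tool for computing $H$; see [Mü]. The function $S$ is nonnegative, separately convex, $J$-invariant and Lipschitz on $\Omega$. Its zero set in $\Omega$ is $H$, and

$$S(f,g)\ge|f+1|\quad\text{if }g\le-2.\tag{3.3}$$

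Introduce the coordinates $s=(g+3)/2$ and $y=f+1$. The segment $I=[A_1,P_2]$ is $\{y=0,\ 0\le s\le2\}$, and $P_1$ corresponds to $s=1$. Choose $\varphi\in C^\infty(\mathbb R)$ such that:

- $\varphi(s)$ equals $\frac34s$ near $0$, equals $s-(s-1)^2$ near $1$, and equals $\frac s2+(s-2)^2$ near $2$;
- $s/2<\varphi(s)<s$ on $(0,1)\cup(1,2)$;
- $|\varphi-1|\le\frac18$ on $[1,2]$.

To obtain it, patch the three germs with $\frac34s$ on $(0,1)$ and the constant $1$ on $(1,2)$, using a partition of unity.

Put $\psi(t)=\varphi(\frac{t+3}2)-1$, so that $\psi(\pm1)=0$. Put $q=f^2+g^2-f^2g^2$, which is separately convex on $[-1,1]^2$. The function

$$q\cdot\Big[1+\tfrac{1-f}2\psi(g)+\tfrac{1+g}2\psi(f)+\tfrac{1+f}2\psi(-g)+\tfrac{1-g}2\psi(-f)\Big]$$

is smooth and $J$-invariant. It equals $\varphi(s)$ on $\{y=0\}$ and is positive on $H\setminus K_0$.

Using a $J$-invariant partition of unity, patch it with $\frac34s+|y|$ near $A_1$, with the rotated expressions near the other $A_i$, and with the constant $1$ away from $H$. This gives a $J$-invariant Lipschitz function $\Phi_0$ on $\Omega$, smooth near $[-1,1]^2$, with

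$$\Phi_0=\varphi(s)\ \text{ on }I,\qquad\Phi_0=\tfrac34s+|y|\ \text{ near }A_1,\qquad\tfrac34q\le\Phi_0\le\tfrac54q\ \text{ on }[-1,1]^2.\tag{3.4}$$

It also satisfies $c\operatorname{dist}^2(\cdot,K_0)\le\Phi_0\le C\operatorname{dist}(\cdot,K_0)$.

**Step 2: the variance.** The five points of $K_0$ have distinct first coordinates, so they lie on the graph of a Lipschitz function $h$. By independence,

$$\operatorname{Var}Y_2\le\mathbb E|Y_2-h(Y_1)|^2\le C\,\mathbb E\operatorname{dist}^2(Y,K_0).$$

The same argument applies to $Y_1$. Hence

$$\operatorname{Var}Z\le C\big(\mathbb E\Phi_0(Z)+m(Z)\big).\tag{3.5}$$

**Step 3: comparison functions.** Define

$$\lambda_1=s+\big(\tfrac54s-\tfrac32\big)y,\qquad\lambda_2=\tfrac34s+|y|.$$

Near $f=-1$ we have $\Phi_0(f,-1)=\varphi(\frac{3-f}2)$ and $\Phi_0(f,1)=\varphi(\frac{3+f}2)$. Thus $\partial_f\Phi_0(P_1)=-\frac14$ and $\partial_f\Phi_0(P_2)=\frac12$. Taylor expansion in $y$ gives

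$$\begin{aligned}
\Phi_0-\lambda_1&=-(s-1)^2+O(|s-1||y|+y^2)&&\text{near }P_1,\\
2\Phi_0-\lambda_1&=2(s-2)^2+O(|s-2||y|+y^2)&&\text{near }P_2.
\end{aligned}$$

The first expansion yields

$$\Phi_0\le\lambda_1+Cy^2\quad\text{near }P_1.\tag{3.6}$$

We also claim that

$$\lambda_1,\ \lambda_2\le2\Phi_0+C(y^2+S^2)\quad\text{on }\Omega.\tag{3.7}$$

Since $y^2+S^2$ vanishes exactly on $I$, it suffices by compactness to check this near each point of $I$. On $I$ we have $\lambda_i<2\Phi_0$, except at $A_1$ and, for $i=1$, at $P_2$. Near $A_1$ we have $2\Phi_0=\frac32s+2|y|\ge\lambda_i$. Near $P_2$ the second expansion applies. This proves (3.7).

**Step 4: compactness.** We show that for some $C_0$,

$$\Phi_0(\mathbb EZ)\le2\mathbb E\Phi_0(Z)+C_0\Delta(Z),\qquad\Delta(Z):=m(Z)+|\operatorname{Cov}(Z_1,Z_2)|+\mathbb ES(Z)^2.\tag{3.8}$$

Otherwise there is a sequence of random vectors violating (3.8) with constants tending to infinity. Along it $\Delta(Z)\to0$. By (P), a subsequence of the laws of $Z$, and of $Y$, converges to a product measure $\nu$ supported in $H$. Its barycenter $\bar\nu$ satisfies $\Phi_0(\bar\nu)\ge2\int\Phi_0\,d\nu$.

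*Case A: $\nu$ is supported in $[-1,1]^2$.* By (3.4) and separate convexity of $q$, we have $\Phi_0(\bar\nu)\le\frac53\int\Phi_0\,d\nu$. Hence $\int\Phi_0\,d\nu=0$, so $\nu=\delta_0$.

Let $p=\mathbb P(|Z|>\frac1{10})$. Then $p\to0$, and $p\le C\operatorname{Var}Z$ eventually, because $\mathbb EZ\to0$. We have

$$|\mathbb EZ|^2\le\tfrac{11}{10}\,\mathbb E\big[|Z|^2\mathbf 1_{|Z|\le1/10}\big]+Cp^2.$$

Moreover $\frac{99}{100}|z|^2\le q(z)\le|z|^2$ for $|z|\le\frac1{10}$. Using (3.4) and (3.5), we get

$$\Phi_0(\mathbb EZ)\le\tfrac{50}{27}\,\mathbb E\Phi_0(Z)+Cp\,\big(\mathbb E\Phi_0(Z)+m(Z)\big).$$

As $\frac{50}{27}<2$, this contradicts the choice of the sequence.

*Case B: $\nu$ is not supported in $[-1,1]^2$.* Replacing $Z$ by $JZ$ and exchanging $X_1,X_2$ preserves all terms in (3.8). We may thus assume that the support contains a point $(-1,g)$ with $g<-1$. The horizontal line through this point meets $H$ only there. The first marginal of $\nu$ is therefore $\delta_{-1}$, and $\nu$ is supported in $I$.

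With $\bar s=\int s\,d\nu$, equality must hold throughout

$$\varphi(\bar s)\le\bar s\le2\int\varphi(s)\,d\nu.$$

This forces $s\in\{0,2\}$ almost surely and $\bar s\in\{0,1\}$. So $\nu=\delta_{A_1}$ or $\nu=\frac12(\delta_{A_1}+\delta_{P_2})$.

In both cases $\mathbb P(Y_2\le-2)\ge\frac14$ eventually. Independence and (3.3) give $\mathbb E(Y_1+1)^2\le4\mathbb ES(Y)^2$. Therefore

$$\mathbb E\,y(Z)^2\le C\Delta(Z).\tag{3.9}$$

If $\nu=\delta_{A_1}$, then eventually $\Phi_0(\mathbb EZ)=\lambda_2(\mathbb EZ)\le\mathbb E\lambda_2(Z)$ by convexity. In the other case $\mathbb EZ\to P_1$, and (3.6) gives

$$\Phi_0(\mathbb EZ)\le\mathbb E\lambda_1(Z)+\tfrac58|\operatorname{Cov}(Z_1,Z_2)|+C\,\mathbb E\,y(Z)^2.$$

Either way, (3.7) and (3.9) yield (3.8) with a fixed constant along the sequence. This contradiction proves (3.8).

**Step 5: conclusion.** Since $S^2$ is separately convex and $S$ is Lipschitz,

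$$S(\mathbb EZ)^2\le\mathbb ES(Y)^2\le\tfrac32\mathbb ES(Z)^2+Cm(Z).$$

Thus $\Phi=\Phi_0+2C_0S^2$ satisfies (3.2). Inequality (3.1) follows from (3.5). ∎

### 3.2 Iteration over scales

Put

$$\gamma=2\sqrt{\log2},\qquad\eta(t)=\sqrt t\,e^{-\gamma\sqrt t}.$$

**Proposition 6.** *On $\mathbb R^2$ or on a torus, for all $R$ larger than an absolute constant,*

$$\eta(\log R)\,\big(\|\chi\|_2^2-\|T_R\chi\|_2^2\big)\le C\mathcal E.$$

*Proof.* Define

$$\tau(a)=\frac12\int_0^a\log\big(2^b(b+2)\big)\,db,\qquad r_i=e^{\tau(i+\xi)}\quad(i\ge0),$$

with $\xi\in[0,1]$ to be chosen. Let $M_i,W_i$ be the quantities $M,W$ for the pair $(r_i,r_{i+1})$.

With $a=i+\xi$ we have $(r_{i+1}/r_i)^2\le2^{a+1}(a+3)\le C2^i\tau'(a)$. By (2.2),

$$\int_0^1\sum_{i\ge0}2^{-i}M_i\,d\xi\le C\int_0^\infty\omega(\tau(a))\,\tau'(a)\,da\le C\mathcal E.$$

Fix $\xi$ for which $\sum_i2^{-i}M_i\le C\mathcal E$.

Let $D_i=\int\Phi(T_{r_i}\chi)$. Since $r_0\le C$, (2.1) gives $D_0\le C\mathcal E$ and $\|\chi\|_2^2-\|T_{r_0}\chi\|_2^2\le C\mathcal E$. Apply Proposition 5 to $Z^x$, integrate in $x$, and use (2.3):

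$$W_i\le C(D_i+M_i),\qquad D_{i+1}\le2D_i+C\big(M_i+\sqrt{\mathcal EW_i}\big).$$

Since $\sqrt{\mathcal EW_i}\le2^{-i/2}W_i+2^{i/2}\mathcal E$, it follows that

$$2^{-i-1}D_{i+1}\le(1+C2^{-i/2})\,2^{-i}D_i+C2^{-i}M_i+C2^{-i/2}\mathcal E.$$

The product $\prod_i(1+C2^{-i/2})$ converges, and the additive terms sum to at most $C\mathcal E$. Hence $D_i\le C2^i\mathcal E$ and $W_i\le C2^i\mathcal E$. Summing the $W_i$ and using monotonicity of $\|T_R\chi\|_2$ in $R$, we obtain

$$\|\chi\|_2^2-\|T_R\chi\|_2^2\le C2^k\mathcal E\qquad\text{whenever }\log R\le\tau(k+1).$$

Let $t=\log R$ and choose the integer $k$ with $\tau(k)\le t<\tau(k+1)$. For large $R$ we have $k\ge c\sqrt t$ and

$$t\ge\frac{\log2}4k^2+\frac12k\log k-\frac k2\ge\frac{\log2}4\,(k+\log_2k-2)^2.$$

Thus $k2^k\le4e^{\gamma\sqrt t}$, so $2^k\le C/\eta(t)$. ∎

**Lower bound in Theorem 1(a).** We have $\|\chi\|_2^2=10V$. Young's inequality gives $\|T_R\chi\|_2^2\le10V^2/(4\pi R^2)$. Taking $R=\sqrt V$ yields $\mathcal E\ge cV\eta(\frac12\log V)$, as claimed.

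**Lower bound in Theorem 1(b).** View a periodic competitor on the torus of side $L$. This increases its energy by at most $CL$. The mean $\bar\chi$ satisfies $|\bar\chi-F|^2\le\mathcal E/L^2$, and $|F|^2<10$. So either $\mathcal E\ge cL^2$, or

$$\|\chi\|_2^2-\|T_L\chi\|_2^2\ge(1-e^{-4\pi^2})L^2(10-|\bar\chi|^2)\ge cL^2.$$

Proposition 6 gives $\mathcal C_F^{\rm per}(L)\ge c\,\eta(\log L)-C/L$, which suffices. ∎

## 4. Upper bounds

### 4.1 Two building blocks

Let $U$ be a bounded open convex polytope. Let $w:\overline U\to\mathbb R^n$ be continuous and affine on each of finitely many polyhedral pieces. Denote by $\Sigma$ the union of the boundaries of the pieces, and by $d$ the diagonal part of $\nabla w$. Write $\langle\cdot\rangle$ for the average over $U$.

We say that $w$ has *width* $\ell$ if

$$|\{x\in U:\operatorname{dist}(x,\Sigma)<\delta\}|\le C|U|\,\delta/\ell\qquad\text{for all }\delta>0.$$

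This implies $\mathcal H^{n-1}(\Sigma)\le C|U|/\ell$. In every application, the constant and the finite set of possible values of $d$ are independent of the length scales.

**Lemma 7 (branching).** *Let $F\in\prod_i[a_i,b_i]$ and $0<\ell\le L$. There is a map $w$ on $Q_L$ of width $\ell$, equal to $Fx$ on $\partial Q_L$, with $\langle|\nabla w-d|^2\rangle\le C(\ell/L)^2$. Its diagonal part takes values in $\prod_i\{a_i,F_i,b_i\}$, and is a vertex of the box outside a volume fraction $C(\ell/L)^2$.*

*Proof.* Decreasing $\ell$ by a factor of at most $2$, we may assume $L/\ell\in\mathbb N$. The components are constructed separately, so consider $w_1$. If $F_1\in\{a_1,b_1\}$, take $w_1=F_1x_1$. Otherwise put

$$\alpha=F_1-a_1,\qquad\beta=b_1-F_1,\qquad\ell_k=2^{-k}\ell,\qquad y_k=3^{-k}L.$$

Let $z_k$ be $\ell_k$-periodic, with $z_k(t)=\min\{\beta t,\alpha(\ell_k-t)\}$ on $[0,\ell_k]$. Then $0\le z_{k+1}\le z_k\le\beta\ell_k$.

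Let $k_*$ be the first index with $y_k\le\ell_k$. Then $\ell_k\le\frac32y_k$ for $k\le k_*$, and $3^{-k_*}\le(2/3)^{2k_*}\le(\ell/L)^2$. Define a continuous function on $[0,L]^2$ by

$$g(t,y)=\begin{cases}\max\Big\{z_{k+1}(t),\ z_k(t)-\beta\ell_k\dfrac{y_k-y}{y_k-y_{k+1}}\Big\},&y_{k+1}\le y\le y_k,\ k<k_*,\\[2mm]
\min\{z_{k_*}(t),\ \beta\ell_{k_*}y/y_{k_*}\},&0\le y\le y_{k_*}.\end{cases}$$

For $x=(x_1,x')$ set $y(x')=\operatorname{dist}(x',\partial(0,L)^{n-1})$ and $w_1=F_1x_1+g(x_1,y(x'))$.

The boundary condition holds. Outside the last layer $\partial_1w_1\in\{a_1,b_1\}$, and in the last layer the value $F_1$ can also occur. Layer $k$ has volume fraction at most $C3^{-k}$, and there $|\partial_yg|\le C(3/2)^k\ell/L$. Summing the series $\sum_k(3/4)^k$ gives the off-diagonal bound.

It remains to check the width. In the $(t,y)$-plane, layer $k$ splits into at most $CL/\ell_k$ convex polygons of perimeter at most $Cy_k$ on which $g$ is affine. The $\delta$-neighborhood of their boundaries in $[0,L]^2$ has area at most

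$$C\delta\sum_kLy_k/\ell_k\le C\delta L^2/\ell.$$

The map $x\mapsto(x_1,y(x'))$ is $1$-Lipschitz and is affine off a bounded number of hyperplanes. The preimage of a set of area $A$ has volume at most $CL^{n-2}A$. The width estimate follows. ∎

Let $\mathcal F(w)$ be the infimum of

$$|U|^{-1}\Big(\int_U|\nabla u-\chi|^2+|D\chi|(\mathbb R^n)\Big)$$

over $u\in w+H_0^1(U;\mathbb R^n)$ and $\chi\in BV(U;K)$, extended by zero.

**Lemma 8 (filling).** *Let $w$ have width $\ell\ge1$. Then*

$$\mathcal F(w)\le\langle|\nabla w-d|^2\rangle+\langle\operatorname{dist}^2(d,K)\rangle+C/\ell,\tag{4.1}$$

$$\mathcal F(w)\le\langle|\nabla w-d|^2\rangle+\sum_{G,h}p_{G,h}\,\mathcal C_G(h)+C\,\frac{\log(2\ell)}\ell.\tag{4.2}$$

*Here $G$ ranges over the values of $d$ and $h$ over the powers of $2$ in $[1,\ell]$. The weights satisfy $0\le p_{G,h}\le Ch/\ell$ and $\sum_hp_{G,h}\le|\{d=G\}|/|U|$.*

*Proof.* For (4.1), take $u=w$ and let $\chi$ on each piece be a well nearest to $d$.

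For (4.2), take the maximal open dyadic cubes in $U\setminus\Sigma$ among those with side in $[1,\ell]$. Let $p_{G,h}$ be the volume fraction of those with side $h$ on which $d=G$. If $h\le\ell/2$, the parent of such a cube meets $\Sigma$, so $p_{G,h}\le Ch/\ell$. For $h>\ell/2$ this bound is trivial. Similarly, the uncovered set has volume fraction at most $C/\ell$.

On the uncovered set keep $u=w$ and let $\chi$ be one fixed well. In each cube insert an almost optimal pair $(\phi,\chi)$ for $\mathcal C_G(h)$, and put $u=w+\phi$. On that cube $\nabla w-d$ is a constant off-diagonal matrix. It is $L^2$-orthogonal to $G+\nabla\phi-\chi$, because $\int\nabla\phi=0$. The elastic energies therefore add exactly.

For each $h$, the cube boundaries have total area at most $C|U|/\ell$, and so does $\partial U$. Summing over $h$ proves (4.2). ∎

Extension by zero also gives

$$\mathcal E_1(L^n)\le L^n\mathcal C_0(L)+CL^{n-1}.\tag{4.3}$$

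### 4.2 The upper bounds in Theorem 1

Put $\mathcal C(L)=\max_i\mathcal C_{P_i}(L)$. Then $\mathcal C\le4$, while $\mathcal C_{A_i}=0$. Every $F\in H$ lies in a box whose vertices are among the $A_i$ and $P_i$. For $1\le\ell\le L$, Lemmas 7 and 8 give

$$\mathcal C_F(L)\le C(\ell/L)^2+C\ell^{-1/2}+\sum_{h\le\ell}p_h\,\mathcal C(h),\qquad p_h\le Ch/\ell,\qquad\sum_hp_h\le p,\tag{4.4}$$

with $p=1$.

If $F=P_i$, we may take $p=\frac12$. Indeed, use the segment $[A_i,P_{i+1}]$. Then $d\in\{A_i,P_i,P_{i+1}\}$ has mean $P_i$, so the two endpoints have equal volume fractions. The set $\{d=P_i\}$ is absorbed in the first term of (4.4).

Let $t=1+\log L$ be large, let $0<\sigma\le\gamma\sqrt t/2$, and take $\ell=e^{-\sigma}L$. We claim that

$$\sum_hp_h\,\eta(1+\log h)\le p\,\eta(t)\exp\Big(\frac{\gamma\sigma}{2\sqrt t}+\frac C{\sqrt t}\Big).\tag{4.5}$$

Put $t'=t-\sigma$ and $\lambda=\gamma/\sqrt{t'}\le\frac12$. For $1\le h\le\ell$,

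$$\frac{\eta(1+\log h)}{\eta(t')}\le(\ell/h)^\lambda\le1+2\lambda(\ell/h)^{1/2}.$$

Since $p_h\le Ch/\ell$, the sum in (4.5) is at most $(p+C\lambda)\eta(t')$. Now use $\sqrt t-\sqrt{t'}\le\sigma/(2\sqrt t)+C/\sqrt t$ to obtain (4.5). Note also that $\ell^{-1/2}\le\eta(t)/\sqrt t$ for large $t$.

We next show that, for a large constant $A$,

$$\mathcal C(L)\le A\,\eta(1+\log L)\qquad\text{for }L=1,2,4,\dots\tag{4.6}$$

Suppose $L$ is the smallest counterexample. Then $A\eta(t)<4$, so $t$ is as large as we wish when $A$ is large. Define $\sigma$ by

$$e^{-2\sigma}=Ae^{-\gamma\sqrt t}=A\eta(t)/\sqrt t<1.$$

Then $0<\sigma\le\gamma\sqrt t/2$ and

$$\frac{\gamma\sigma}{2\sqrt t}=\log2-\frac{\gamma\log A}{4\sqrt t}.$$

Apply (4.4) and (4.5) with $p=\frac12$, using (4.6) for $h<L$. With $C_1$ independent of $A$, we get

$$\frac{\mathcal C(L)}{A\eta(t)}\le\frac{C_1}{\sqrt t}+\exp\Big(\frac{C_1-\frac\gamma4\log A}{\sqrt t}\Big).$$

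Choose $A$ so large that $\frac\gamma4\log A\ge3C_1$ and $x:=C_1/\sqrt t\le\frac12$. The right side is then at most $x+e^{-2x}\le1$, a contradiction. This proves (4.6).

Finally, for any $F\in H$ and any large $L$, use (4.4)–(4.6) with $\sigma=\gamma\sqrt t/2$. This gives $\mathcal C_F(L)\le C\eta(\log L)$. Taking $F=0$ and $L=\sqrt V$ in (4.3) completes the proof of Theorem 1. ∎

### 4.3 The upper bound in Theorem 2

We claim that for every $j\ge0$:

- **(i)** if $F\in K^{[j]}$ and $L\ge1$, then $\mathcal C_F(L)\le CL^{-2/(j+2)}$;
- **(ii)** if $w$ has width $\ell\ge1$ and $d\in K^{[j]}$ outside a volume fraction $b$, then
$$\mathcal F(w)\le\langle|\nabla w-d|^2\rangle+Cb+C\ell^{-2/(j+2)}.$$

For $j=0$, (i) is trivial and (ii) follows from (4.1). For $j\ge1$, Lemma 7 with $\ell=L^{(j+1)/(j+2)}$ and statement (ii) for $j-1$ give (i). Then (4.2) gives (ii), because $2/(j+2)<1$.

We now build three nuclei. Let $\rho\ge1$ and $\ell=\rho^{j+2}$. Each nucleus has energy at most $CV\rho^{-2}$.

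1. **$0\in K^{[j]}$.** Use the cube $Q_\ell$, statement (i) and (4.3). The volume is $V=\rho^{n(j+2)}$.

2. **$-\alpha e_1,\beta e_1\in K^{[j]}$ with $\alpha,\beta>0$.** Put $L=\rho\ell$ and
$$w=\big(\ell+\min\{\beta x_1,-\alpha x_1\}-\ell|x'|_\infty/L\big)_+\,e_1,\qquad U=\{w\ne0\}.$$
The pieces are the images of fixed polytopes under $\operatorname{diag}(\ell,L,\dots,L)$, so $w$ has width $\ell$. Since $|\nabla w-d|\le C/\rho$, statement (ii) gives the energy bound. The volume is $V=c\,\ell L^{n-1}=c\,\rho^{n(j+3)-1}$.

3. **$\alpha e_1\in K^{[j]}$.** Put $L=\rho^2\ell$, $h(x')=\ell(1-|x'|_\infty/L)_+$ and $U=\{|x_1|<h(x')\}$. Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$, and set
$$w=\alpha\,\zeta(x_1/L)\max\{-h,\min\{x_1,h\}\}\,e_1.$$
In $U$ we have $w=\alpha x_1e_1$, with width $\ell$, so (ii) applies. The elastic energy outside $U$ is at most $C(\ell/L)^2L^n\le CV\rho^{-2}$. The volume is $V=c\,\rho^{n(j+4)-2}$.

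The other axes are treated in the same way. Choosing $\rho$ to match the volume gives $\mathcal E_1(V)\le CV^{1-2/N}$. For any $K$, a ball with $u=0$ gives $\mathcal E_1(V)\le CV$ when $V\ge1$. ∎

## 5. The lower bound in Theorem 2

Let $N$ be as in the theorem if $j_1<\infty$, and an arbitrary positive integer otherwise. Suppose, for a contradiction, that a sequence of competitors has $V\to\infty$ and $\mathcal E=o(V^{1-2/N})$. Choose $\rho\to\infty$ with

$$\rho^2\mathcal E=o(V),\qquad V=o(\rho^N).\tag{5.1}$$

Define

$$r_j=\rho^{j+2},\qquad v^j=T_{r_j}\chi,\qquad\theta_j=T_{r_j}\mathbf 1_{\{\chi\ne0\}}.$$

Then $0\le\theta_j\le1$, $\int\theta_j=V$ and $|v^j|\le C\theta_j$. We use two implications:

$$\|\theta_j\|_2^2\gtrsim V\ \Longrightarrow\ V\gtrsim\rho^{n(j+2)},\tag{5.2}$$

$$\|v^j\|_2^2\gtrsim V\ \Longrightarrow\ V\gtrsim\rho^{n(j+3)-1}.\tag{5.3}$$

The first follows from $\|\theta_j\|_2^2\le CV^2r_j^{-n}$. For the second, split $\hat\chi_i$ into the cone $\{1-k_i^2/|k|^2\le\rho^{-2}\}$ and its complement, as in [RT1]. Using $|\hat\chi|\le CV$ in the cone gives

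$$\|v^j\|_2^2\le\rho^2\mathcal E+CV^2r_j^{-n}\rho^{1-n}.$$

### 5.1 The phases stay separated up to order $j_1$

Put

$$\beta_j(z,\vartheta)=\vartheta(1-\vartheta)+\vartheta\operatorname{dist}(z,K^{[j]}).$$

To pass from $r_j$ to $r_{j+1}$ at a point $x$, let $\sigma^2=r_{j+1}^2-r_j^2$ and

$$(Z,\Theta)=(v^j,\theta_j)(x+\sigma X),\qquad\zeta_j(x)=m(Z)+\mathbb E\beta_j(Z,\Theta).$$

Thus $\mathbb EZ=v^{j+1}(x)$ and $\mathbb E\Theta=\theta_{j+1}(x)$.

**Lemma 9.** *For each finite $j\le j_1$, we have $\int\beta_j(v^j,\theta_j)=o(V)$ and $\int\zeta_j=o(V)$.*

*Proof.* By (2.2), $\int m(Z)\,dx\le\rho^2\mathcal E=o(V)$. So the first assertion implies the second.

We use induction on $j$. The function $\beta_0$ is locally Lipschitz and vanishes at $(\chi,\mathbf 1_{\{\chi\neq0\}})$. The indicator is a Lipschitz function of $\chi$, so it also satisfies (2.1). Hence $\int\beta_0(v^0,\theta_0)\le Cr_0\mathcal E=o(V)$.

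Assume the assertion for some $j<j_1$. Let $(Z^{(i)},\Theta^{(i)})$ be obtained by replacing $X_i$ with an independent copy. Put $\Delta_i^2=\sum_{l\ne i}|Z_l-Z_l^{(i)}|^2$. The $Y_l$ with $l\ne i$ are unchanged, so $\mathbb E\Delta_i^2\le4m(Z)$. Also

$$\operatorname{dist}(Z,\mathbb Re_i)\le\Delta_i+C\Theta^{(i)}.$$

Since $K^{[j]}$ has positive distance from the axes, it follows that

$$1\le C\big(\operatorname{dist}(Z,K^{[j]})+\Delta_i^2+\Theta^{(i)}\big).$$

Multiplying by $\Theta(1-\Theta^{(i)})$ gives $\mathbb E[\Theta(1-\Theta^{(i)})]\le C\zeta_j$.

The Efron–Stein inequality [ES] states that $\operatorname{Var}\Theta\le\frac12\sum_i\mathbb E(\Theta-\Theta^{(i)})^2$. Since $(a-b)^2\le a(1-b)+b(1-a)$ on $[0,1]^2$, we conclude that

$$\theta_{j+1}(1-\theta_{j+1})=\mathbb E[\Theta(1-\Theta)]+\operatorname{Var}\Theta\le C\zeta_j.\tag{5.4}$$

A product measure supported in $K^{[j]}$ has its barycenter in $K^{[j+1]}$. To see this, take the box determined by the extreme points of the supports of its marginals. By (P), for every $\delta>0$ there is therefore $C_\delta$ with

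$$\operatorname{dist}(\mathbb EZ,K^{[j+1]})\le\delta+C_\delta\big(m(Z)+\mathbb E\operatorname{dist}(Z,K^{[j]})\big).$$

The bracket is at most $\zeta_j+C(1-\theta_{j+1})$. Multiply by $\theta_{j+1}$, use (5.4), and integrate:

$$\int\beta_{j+1}(v^{j+1},\theta_{j+1})\le\delta V+C_\delta\int\zeta_j.$$

Since $\delta$ is arbitrary, the induction is complete. ∎

In particular, $\|\theta_j\|_2^2=V-o(V)$ for every finite $j\le j_1$. If $j_1=\infty$ or $j_0=j_1$, then (5.2) contradicts (5.1).

From now on let $j=j_1<j_0$. Since $0\notin K^{[j]}$, Lemma 9 gives

$$V\lesssim\int\theta_j|v^j|\le V^{1/2}\|v^j\|_2.$$

If $j_2=j$, then (5.3) contradicts (5.1). So we may also assume $j_2>j$. After passing to a subsequence, one of the following two cases holds.

### 5.2 The dense case: $\|\theta_{j+1}\|_2^2\gtrsim V$

If $j_0=j+1$, then (5.2) contradicts (5.1). Suppose $j_0>j+1$. We claim that for every $\delta>0$,

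$$\theta_{j+1}^2\le\delta\,\theta_{j+1}+C_\delta\big(|v^{j+1}|^2+\zeta_j\big).\tag{5.5}$$

If not, there is a sequence of pairs $(Z,\Theta)$ with $|Z|\le C\Theta$ and

$$\mathbb E\Theta\ge\delta,\qquad\mathbb EZ\to0,\qquad m(Z)+\mathbb E\beta_j(Z,\Theta)\to0.$$

A limit law of $Z$ is a product measure with mean zero, supported in $K^{[j]}\cup\{0\}$. It gives mass at least $\delta$ to $K^{[j]}$, so it is not $\delta_0$.

The support of one of its marginals thus has a negative minimum and a positive maximum. No vertex of the associated box is $0$, so all its vertices lie in $K^{[j]}$. This gives $0\in K^{[j+1]}$, contrary to assumption, and proves (5.5).

Integrating (5.5) with $\delta$ small gives $\|v^{j+1}\|_2^2\gtrsim V$. By (5.3), $V\gtrsim\rho^{n(j+4)-1}$, contradicting (5.1).

### 5.3 The dilute case: $\|\theta_{j+1}\|_2^2=o(V)$

For $i\ne l$, independence of $Y_i,Y_l$ and the bound $\mathbb E|Y_i|\le C\theta_{j+1}$ give

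$$\mathbb P(|Z_i|>2\delta,\ |Z_l|>2\delta)\le C\delta^{-2}\big(m(Z)+\theta_{j+1}^2\big).$$

Integrating in $x$ shows that the set where two components of $v^j$ exceed $2\delta$ in modulus has measure $o(V)$.

Thus, with respect to the probability measures $V^{-1}\theta_j\,dx$, the distance from $v^j$ to the axes tends to zero in probability. By Lemma 9, so does its distance to $K^{[j]}$. Let $\Gamma$ be the intersection of $K^{[j]}$ with the union of the axes. By compactness,

$$\int\theta_j\operatorname{dist}(v^j,\Gamma)=o(V).$$

Changing the signs of $u_i$ and $\chi_i$ together preserves the energy. Since $j_0,j_2>j$, we may therefore assume that $\Gamma$ lies on the open positive half-axes. Then

$$(v^j_i)_-\le\theta_j\operatorname{dist}(v^j,\Gamma)+C\theta_j(1-\theta_j).$$

After passing to a subsequence and relabeling coordinates, $h=v_1^j$ satisfies, for a fixed $\kappa>0$,

$$\int h_-=o(V),\qquad|\{h>2\kappa\}|\ge\frac V{2n}.\tag{5.6}$$

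Write $r=r_j$. We also have $\|h\|_1\le CV$ and $|\nabla h|\le C/r$.

Define $w$ by $\hat w=-ik_1|k|^{-2}\hat h$. It is smooth and tends to zero at infinity, and

$$\|\partial_1w-h\|_2^2\le\mu(\mathbb R^n)\le\mathcal E.$$

Moreover $|w|\le C|x|^{1-n}*|h|$. The weak-type estimate for Riesz potentials [S, Chapter V, Theorem 1] therefore gives

$$|\{|w|>a\}|\le C(V/a)^{n/(n-1)}\qquad(a>0).\tag{5.7}$$

Using a fixed grid, cut each line parallel to $e_1$ into intervals of length $\lambda=cr$. Choose $c$ so small that $h$ oscillates by at most $\kappa$ on each interval. By (5.6), the intervals on which $h>\kappa$ throughout cover volume at least $V/(2n)$.

Discard the intervals $I$ with $\int_I|\partial_1w-h|>\kappa\lambda/8$. They cover volume at most $64\mathcal E/\kappa^2=o(V)$. On each remaining interval, $w$ is within $\kappa\lambda/8$ of a function with derivative at least $\kappa$. Hence at least half of that interval lies in

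$$U=\{|w|>\kappa\lambda/8\}.$$

Together with $\int h_-=o(V)$, this gives $\int_Uh\gtrsim V$.

On the other hand, $\int_U\partial_1w=0$. Indeed, $\mathbf 1_U\partial_1w$ is the $x_1$-derivative of the compactly supported Lipschitz function $\operatorname{sgn}(w)(|w|-\kappa\lambda/8)_+$. By (5.7) and (5.1),

$$V^2\lesssim\Big(\int_U(h-\partial_1w)\Big)^2\le\mathcal E\,|U|\lesssim\rho^{-2}V\,(V/r)^{n/(n-1)}.$$

Hence $V\gtrsim\rho^{2(n-1)}r^n=\rho^{n(j+4)-2}$. This contradicts (5.1) and completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 3

Since $j_0\ge1$, Theorem 2 allows only the listed values. For $j=0$ they are realized, in order, by $\{\pm e_1\}$, $\{\pm e_1\pm e_2\}$ and $\{e_1\}$.

For $j\ge1$ we construct planar sets and embed them in $\mathbb R^2\times\{0\}$, which does not change their hulls. If two compact planar sets $S,S'$ have disjoint projections on both axes, then

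$$\mathcal B(S\cup S')=\mathcal B(S)\cup\mathcal B(S'),\tag{6.1}$$

because adjacent vertices of a box share a coordinate.

**Claim.** *For every $j\ge1$, every nondegenerate axis-parallel segment $[p,q]\subset\mathbb R^2$ and every $\delta>0$, there is a finite set $T$ with*
$$T^{[j-1]}\subset B_\delta(p)\cup\{q\},\qquad[p,q]\subset T^{[j]}.$$

For $j=1$ take $T=\{p,q\}$. For $j>1$, take a short segment centered at $p$ and perpendicular to $[p,q]$. Let $T'$ be the set given by the claim for this segment, order $j-1$ and a much smaller tolerance. No point of $T'^{[j-2]}$ shares a coordinate with $q$. By (6.1), the set $T=T'\cup\{q\}$ satisfies $T^{[j-1]}=T'^{[j-1]}\cup\{q\}$. Since $p\in T'^{[j-1]}\subset\operatorname{conv}T'\subset B_\delta(p)$, the claim follows.

Take $\delta$ small and apply the claim as follows.

- Let $T$ correspond to $[(1,-1),(1,2)]$. For $K=T$ we have $j_1=j$ and $j_0=j_2=\infty$. Thus $N=n(j+4)-2$.
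- For $K=T\cup(-T)$, (6.1) gives $K^{[i]}=T^{[i]}\cup(-T^{[i]})$ for $i\le j$. So $j_1=j_2=j$ and $j_0=j+1$. Thus $N=n(j+3)-1$. The choice $j=n-1$ proves the conjecture of [RT1].
- Let $K$ be the union of the four quarter-turn rotations of the set corresponding to $[(2,1),(2,3)]$. By (6.1), $K^{[j]}$ misses the axes and contains $(\pm2,\pm2)$. So $j_0=j_1=j_2=j+1$, and $N=n(j+3)$.

Finally, consider the three-dimensional sets of [RT1]. The first is

$$\{(-1,-2,0),\ (-1,1,0),\ (1,0,2),\ (1,0,-1)\}.$$

Here $K^{[1]}$ consists of two segments, one through $-e_1$ and one through $e_1$. So $(j_0,j_1,j_2)=(2,1,1)$ and $\mathcal E_\varepsilon(V)\asymp\varepsilon^{6/11}V^{9/11}$.

The second is

$$\{(\pm2,-2,1),\ (\pm3,2,1),\ (\pm1,-1,-1),\ (\pm4,1,-1)\}.$$

Here $K^{[1]}$ consists of four segments that miss the axes. The set $K^{[2]}$ lies in the planes $z_3=\pm1$ and contains $\pm e_3$. So $(j_0,j_1,j_2)=(3,2,2)$ and $\mathcal E_\varepsilon(V)\asymp\varepsilon^{3/7}V^{6/7}$. ∎
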